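\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathscr A}
\newcommand{\cS}{\mathscr S}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ran}{\overline{\mathsf R(A)}}
\newcommand{\dom}{\mathsf D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Conical square functions beyond UMD]
{Pointwise estimates for conical square functions and $H^\infty$-functional calculi in arbitrary Banach spaces}
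\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, van Neerven and Portal attached Hardy spaces $H^p_{A,\psi}(H;X)$ to a bisectorial operator $A$ with off-diagonal bounds. For UMD spaces $X$ and $1<p<\infty$ they proved that $A$ has an $H^\infty$-calculus on these spaces, and that the spaces do not depend on $\psi$. We show that if $\psi$ has exact polynomial decay, the calculus is bounded \emph{pointwise} on the conical square function. It is therefore bounded on the Hardy space for every Banach space $X$ and all $0<p<\infty$. Independence of $\psi$ turns out to be equivalent to a property of $X$ which is strictly weaker than UMD. For spaces with this property we find the optimal thresholds for the decay of $\psi$ and for the off-diagonal order, and the sharp change of aperture estimates, including the power of the logarithm.
\end{abstract}

\maketitle

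\section{Introduction}

Conical square functions
\[
 S_\psi f(x)=\Big(\iint_{|y-x|<t}|\psi(tA)f(y)|^2\frac{\ud y\ud t}{t^{n+1}}\Big)^{1/2}
\]
are the standard means of attaching Hardy spaces to an operator $A$ on $L^2(\R^n;H)$ whose resolvents have off-diagonal decay but no kernel bounds (see \cite{AMR,AA,AE}). Hyt\"onen, van Neerven and Portal \cite{HNP} carried this construction over to functions with values in a Banach space $X$, by reading the integral over the cone as a Gaussian norm. Their main result \cite[Theorem 7.10]{HNP} assumes that $X$ is UMD, that $1<p<\infty$, and that the off-diagonal order satisfies $M>n\min\{1/\tau,1-1/\kappa\}$, where $L^p(X)$ has type $\tau$ and cotype $\kappa$. It states that $A$ has an $H^\infty$-calculus on the resulting space $H^p_{A,\psi}(H;X)$, and that this space is independent of $\psi$. Among other things, $\psi$ must decay to an order greater than $n/2$ at zero or at infinity.

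The proof rests on a bound $(1+\log\alpha)\alpha^{n/\tau}$ for the change of aperture in tent spaces. Auscher \cite{Au} removed the logarithm for $X=\C$ and found the sharp reverse bound. Kemppainen \cite{K1,K2} extended the tent space theory to $p=1$, and also the calculus for non-negative self-adjoint operators, still for UMD spaces and with the aperture bound $\alpha^{n+\e}$. To our knowledge these are the best vector-valued results to date.

The present paper shows that the functional calculus needs no Banach space geometry at all. Write $[z]=\sqrt{z^2}$ and
\[
 \psi_{a,\beta}(z)=[z]^a(1+[z])^{-a-\beta}.
\]
For $\psi=\psi_{a,\beta}$ with $a>n/2$ and $\beta>0$, and for $M>\min\{1,\beta+n/2\}$, we prove in Theorem \ref{thm:pointwise} that
\begin{equation}\label{eq:intro}
 S_\psi(\phi(A)f)(x)\le C\|\phi\|_\infty S_\psi f(x)\qquad\text{for almost all }x\in\R^n,
\end{equation}
with the same cone and the same $\psi$ on both sides. Such an inequality passes to Gaussian norms. Hence $A$ has an $H^\infty$-calculus on $H^p_{A,\psi}(H;X)$ for \emph{every} Banach space $X$ and all $0<p<\infty$.

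The reason for \eqref{eq:intro} is that the slow decay of $\psi$ makes $S_\psi$ pointwise equivalent to a $g^*_\lambda$-function. The use of $g^*_\lambda$ for pointwise multiplier bounds is due to Stein \cite[Chapter IV]{St}. In the convolution setting, pointwise equivalences between square functions occur in the work of Sunouchi \cite{Su} on Marcinkiewicz integrals and of Wilson \cite{Wi} on intrinsic square functions.

Independence of $\psi$ does involve the geometry of $X$. We show that it is equivalent to a probabilistic inequality which we call the \emph{thinning property}, and so is the change of aperture. UMD spaces and $L^1$ have this property, and $c_0$ does not. Suppose that $X$ has it, with type $r$ and cotype $q$, and put $\tau=\min\{p,r\}$ and $\kappa=\max\{p,q\}$. Theorem \ref{thm:hardy} gives both conclusions of \cite[Theorem 7.10]{HNP}, for all $0<p<\infty$ and all non-degenerate $\psi$ with $|\psi(z)|\lesssim\min\{|z|^a,|z|^{-\beta}\}$, as soon as
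\begin{equation}\label{eq:thresholds}
 M>\min\Big\{1,\;n\Big(\frac1\tau-\frac1\kappa\Big)\Big\},\qquad
 a>n\Big(\frac12-\frac1\kappa\Big),\qquad
 \beta>n\Big(\frac1\tau-\frac12\Big).
\end{equation}
None of these three thresholds can be lowered. We do not treat the cases of equality in general. For $X=\C$ and off-diagonal estimates of every order, the range $p\le1$ and conditions of this form on $a$ and $\beta$ are known \cite{AA,AE}. Scalar tent space bounds under small orders of decay were recently obtained by Auscher, Hou, Lorist and Ros\'en \cite{AHLR}. The dimension-free threshold $1$ in \eqref{eq:thresholds} has a different source: resolvent decay of order $M>1$ is automatically exponential.

The thinning property is introduced in Section \ref{sect:prelim}. A dyadic estimate, proved in Section \ref{sect:dyadic}, leads in Section \ref{sect:tent} to the sharp change of aperture. For $p\ge r$ the growth is $\alpha^{n/r}(1+\log\alpha)^{1/r-1/q}$, so a logarithm is unavoidable even in UMD spaces. Section \ref{sect:od} treats off-diagonal estimates and Section \ref{sect:pointwise} contains the proof of \eqref{eq:intro}; these two sections are independent of the preceding ones. The theorem on Hardy spaces is proved in Section \ref{sect:hardy}. In Section \ref{sect:examples} we deduce a pointwise form of the Kato estimate and show that our hypotheses are optimal.

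\section{Preliminaries}\label{sect:prelim}

Banach spaces are complex, Hilbert spaces are separable and non-zero, and $0<p<\infty$. The facts about random sums that we use can be found in \cite[Chapters 6, 7 and 9]{HNVW}.

For a centred Gaussian variable $G$ in $X$ put $\tn G=(\E\|G\|^2)^{1/2}$. By the Kahane--Khintchine inequalities, all moments of a Gaussian or Rademacher sum are comparable. If $X$ has type $r\in[1,2]$ and cotype $q\in[2,\infty)$, independent Gaussians satisfy
\begin{equation}\label{eq:type}
 \Big(\sum_i\tn{G_i}^q\Big)^{1/q}\lesssim\tn{\textstyle\sum_iG_i}\lesssim\Big(\sum_i\tn{G_i}^r\Big)^{1/r}.
\end{equation}
This remains true if $q$ is increased, or if $r$ is replaced by any smaller positive number.

Let $K$ be a Hilbert space, and $W$ an isometry of $K$ onto a space of complex Gaussian variables. For $u\in K\otimes X$ put $\|u\|_\gamma=\tn{(W\otimes I)u}$. If $K$ is an $L^2$-space, disjointly supported functions give independent variables. \emph{Covariance domination} is the implication
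\[
 \|\langle u,\xi^*\rangle\|_K\le\|\langle v,\xi^*\rangle\|_{K'}\ \text{ for all }\xi^*\in X^*
 \quad\Longrightarrow\quad\|u\|_\gamma\le\|v\|_\gamma ,
\]
which is valid in every Banach space.

Let $(\delta_k)$ be independent and uniformly distributed on $\{0,1\}$, and let $(\e_k)$ be a Rademacher sequence independent of them. A sequence $(v_k)$ is \emph{predictable} if each $v_k$ is a function of $\delta_1,\dots,\delta_{k-1}$.

\begin{definition}
The space $X$ has the \emph{thinning property} if there are $p$ and $C$ such that all finite predictable $X$-valued sequences satisfy
\begin{equation}\label{eq:thin}
 \E\Big\|\sum_k\e_kv_k\Big\|^p\le C^p\,\E\Big\|\sum_k\e_k\delta_kv_k\Big\|^p .
\end{equation}
\end{definition}

This is an inequality of decoupling type. As for other such inequalities (cf.\ \cite{CV}), Burkholder's good-$\lambda$ method shows that the exponent is irrelevant.

\begin{lemma}\label{lem:thin}
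If \eqref{eq:thin} holds for one $p$, then it holds for all $0<p<\infty$, and $X$ has finite cotype. The property is unchanged if the $\e_k$ are replaced by standard Gaussians.
\end{lemma}

\begin{proof}
Put $U_k=(\E_\e\|\sum_{j\le k}\e_jv_j\|^2)^{1/2}$, and define $V_k$ in the same way from $(\delta_jv_j)$. Both sequences increase; call their final values $U$ and $V$. Then \eqref{eq:thin} is equivalent to $\|U\|_p\lesssim\|V\|_p$. Assume this for $p=p_0$.

Let $v^*=\max_k\|v_k\|$. At the first $k$ with $\|v_k\|>s$ we have $\delta_k=1$ with conditional probability $1/2$. Hence $\P(v^*>s)\le2\P(V>s)$. Given $s,\eta>0$, let $k_1$ be the first $k$ with $U_k>s$, and $k_2$ the first $k$ with $\max\{V_{k-1},\|v_k\|\}>\eta s$; they are infinite if there is no such $k$. The sequence $v_k'=1_{\{k_1\le k<k_2\}}v_k$ is predictable and has $V'\le2\eta s1_{\{U>s\}}$. Moreover $U'>s$ on the event $\{U>2s,\ \max\{V,v^*\}\le\eta s\}$. By Chebyshev's inequality, this event has probability at most $C\eta^{p_0}\P(U>s)$. Integrating against $s^{p-1}\ud s$ and taking $\eta$ small gives $\|U\|_p\lesssim\|V\|_p$.

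Next take $X=\ell^\infty(\{0,1\}^N)$, and let $v_k$ be the indicator of the words which begin with $(\delta_1,\dots,\delta_{k-1},0)$. Evaluation at the word $(\delta_1,\dots,\delta_N)$ shows that the left side of \eqref{eq:thin} is $\gtrsim N^{p/2}$. The vectors $\delta_kv_k$ are disjointly supported, so the expectation on the right is $\lesssim(\log N)^{p/2}$. Both bounds also hold for Gaussians. By the Maurey--Pisier theorem, either version of \eqref{eq:thin} therefore implies finite cotype, and then Gaussian and Rademacher sums are comparable.
\end{proof}

\begin{remark}\label{rem:examples}
Since $v_k=2\E(\delta_kv_k|\delta_1,\dots,\delta_{k-1})$, thinning follows from Stein's inequality, that is, the $R$-boundedness on $L^2(X)$ of the conditional expectations of a filtration. Stein's inequality holds in UMD spaces \cite{Bou}, and in some other spaces \cite{vN}. By Fubini's theorem and Lemma \ref{lem:thin}, thinning passes from $X$ to $L^s(X)$ for $1\le s<\infty$. In particular it holds in $L^1$. For $1\le r\le2\le q<\infty$ it also holds in
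\[
 X_{r,q}:=\ell^r(\ell^q(\ell^r(\ell^q))).
\]
This space has type $r$ and cotype $q$, and it is UMD if $r>1$.
\end{remark}

\section{The dyadic estimate}\label{sect:dyadic}

In this section $X$ has the thinning property, type $r$ and cotype $q<\infty$. For $\alpha\ge1$ we put $\mu=1/r-1/q$ and
\[
 \Lambda_p^+(\alpha)=\begin{cases}\alpha^{n/p},&p<r,\\ \alpha^{n/r}(1+\log\alpha)^{\mu},&p\ge r,\end{cases}
 \qquad
 \Lambda_p^-(\alpha)=\begin{cases}\alpha^{n/p},&p>q,\\ \alpha^{n/q}(1+\log\alpha)^{-\mu},&p\le q.\end{cases}
\]

Fix a system $\Delta$ of dyadic cubes in $\R^n$ and an integer $m\ge1$. Let $Q^{(j)}$ be the $j$th ancestor of $Q$, and let $\Delta_j(R)=\{Q:Q^{(j)}=R\}$ and $\Delta_{\ge j}(R)=\bigcup_{i\ge j}\Delta_i(R)$. Let $(G_Q)_{Q\in\Delta}$ be independent centred Gaussians in $X$, only finitely many of them non-zero. For $\cS\subseteq\Delta$ put
\[
 \Phi(\cS)=\tn{\textstyle\sum_{Q\in\cS}G_Q},\qquad
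 \sigma_j[\cS](x)=\Phi(\{Q\in\cS:x\in Q^{(j)}\}),\qquad\sigma_j=\sigma_j[\Delta].
\]
The set function $\Phi$ is increasing and subadditive. Our aim is to compare $\sigma_m$ with $\sigma_0$. The separation of scales and the pairing of cubes in the first lemma go back to Figiel \cite{Fi}; compare \cite[Proposition 3.5]{HNP}.

\begin{lemma}\label{lem:base}
We have $\|\sigma_m\|_r\lesssim2^{mn/r}m^\mu\|\sigma_0\|_r$ and $\|\sigma_0\|_q\lesssim2^{-mn/q}m^\mu\|\sigma_m\|_q$.
\end{lemma}

\begin{proof}
For $0\le l<m$, let $\Delta^l$ consist of the cubes of side $2^k$ with $k\equiv l\bmod m$. The position of $Q$ inside $Q^{(m)}$ is given by $mn$ binary digits, that is, by an element of $(\Z/2\Z)^{mn}$. For $u$ in this vector space, let $\pi_uQ\subset Q^{(m)}$ be the cube obtained by adding $u$ to the position of $Q$. Put $b_{l,u}(x)=\Phi(\{Q\in\Delta^l:x\in\pi_uQ\})$. We claim that, uniformly in $l$, $u$ and $m$,
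\begin{equation}\label{eq:swap}
 \|b_{l,u}\|_p\eqsim\|b_{l,0}\|_p,\qquad0<p<\infty.
\end{equation}

Let $u\ne0$. Treating the maximal cubes $Q^{(m)}$ separately, we may assume that all $Q\in\Delta^l$ with $G_Q\neq0$ lie strictly inside one $P\in\Delta^l$. A uniformly distributed point $x\in P$ is described by a sequence of independent uniform positions. Expand each position in a basis whose last vector is $u$, and concatenate the coordinates. This gives independent uniform digits $\delta_k(x)$. The cubes of $\Delta^l$ inside $P$ now correspond to finite words, and $\pi_u$ flips the last letter.

Put $v_k=G_Q$ if $(\delta_1,\dots,\delta_{k-1},1)$ is the word of such a cube $Q$, and $v_k=0$ otherwise. For a cube whose word ends in $1$, the variable $G_Q$ occurs among the $v_k$ when $x\in Q\cup\pi_uQ$, and among the $\delta_kv_k$ when $x\in Q$. Apply \eqref{eq:thin} for fixed values of the $G_Q$ and integrate; the signs $\e_k$ are absorbed by symmetry. Cubes whose word ends in $0$ are treated in the same way, using $1-\delta_k$. This gives $\|b_{l,u}\|_p\lesssim\|b_{l,0}\|_p$. The same estimate for the family $(G_{\pi_uQ})$ is the converse, and \eqref{eq:swap} follows.

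The set $\{Q:x\in Q^{(m)}\}$ is the disjoint union of the sets defining the $b_{l,u}(x)$, and $\{Q:x\in Q\}$ is the union of those with $u=0$. By \eqref{eq:type}, \eqref{eq:swap} and H\"older's inequality,
\begin{align*}
 \|\sigma_m\|_r^r&\lesssim2^{mn}\int\sum_lb_{l,0}^r
 \le2^{mn}m^{r\mu}\int\Big(\sum_lb_{l,0}^q\Big)^{r/q}\lesssim2^{mn}m^{r\mu}\|\sigma_0\|_r^r,\\
 \|\sigma_0\|_q^q&\lesssim m^{q\mu}\int\sum_lb_{l,0}^q
 \lesssim2^{-mn}m^{q\mu}\int\sum_{l,u}b_{l,u}^q\lesssim2^{-mn}m^{q\mu}\|\sigma_m\|_q^q.\qedhere
\end{align*}
\end{proof}

The next lemma is a dyadic form of the comparison of area and Carleson functionals in \cite{CMS,HW}.

\begin{lemma}\label{lem:carleson}
For $0<s<\infty$ let $c_s(x)=\sup_{R\ni x}|R|^{-1/s}\|\sigma_0[\Delta_{\ge0}(R)]\|_s$. Then $\|\sigma_0\|_p\lesssim\|c_s\|_p$.
\end{lemma}

\begin{proof}
The set $\{\sigma_0>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\Phi(\{Q:Q\supseteq R\})>\lambda$. On such a cube, $\sigma_0\le\lambda+\sigma_0[\Delta_{\ge0}(R)]$. Hence $|\{\sigma_0>2\lambda,\ c_s\le\eta\lambda\}|\le\eta^s|\{\sigma_0>\lambda\}|$. Integrate against $\lambda^{p-1}\ud\lambda$ and take $\eta$ small.
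\end{proof}

\begin{proposition}\label{prop:dyadic}
For all $0<p<\infty$,
\[
 \Lambda_p^-(2^m)\|\sigma_0\|_p\lesssim\|\sigma_m\|_p\lesssim\Lambda_p^+(2^m)\|\sigma_0\|_p .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:base} gives the upper bound for $p=r$ and the lower bound for $p=q$. It applies equally to every subfamily of $(G_Q)$. Let $\mathcal M$ be the dyadic maximal operator.

{\it Upper bound, $p>r$.} Apply Lemma \ref{lem:carleson} to $G_R'=\sum_{Q\in\Delta_m(R)}G_Q$. For this family $\sigma_0'=\sigma_m$, and
\[
 \|\sigma_0'[\Delta_{\ge0}(R)]\|_r=\|\sigma_m[\Delta_{\ge m}(R)]\|_r\lesssim2^{mn/r}m^\mu\|1_R\sigma_0\|_r .
\]
Thus $c_r'\lesssim2^{mn/r}m^\mu(\mathcal M\sigma_0^r)^{1/r}$, and the maximal theorem applies.

{\it Upper bound, $p<r$.} Let $\cS_k$ be the set of $Q$ with $G_Q\ne0$ and $2^k<\Phi(\{Q':Q'\supseteq Q\})\le2^{k+1}$. Then $\sigma_0[\cS_k]\le2^{k+1}$, and the maximal cubes $R$ of $\cS_k$ are disjoint subsets of $\{\sigma_0>2^k\}$. Fix such an $R$. For $0\le j<m$, \eqref{eq:type} gives $\sigma_m[\cS_k\cap\Delta_j(R)]\lesssim2^{jn/r}2^k1_{R^{(m-j)}}$, so
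\[
 \|\sigma_m[\cS_k\cap\Delta_j(R)]\|_p^p\lesssim2^{-jn(1-p/r)}2^{mn}2^{kp}|R|.
\]
The function $\sigma_m[\cS_k\cap\Delta_{\ge m}(R)]$ is supported in $R$. By H\"older's inequality and Lemma \ref{lem:base},
\[
 \|\sigma_m[\cS_k\cap\Delta_{\ge m}(R)]\|_p^p\lesssim(2^{mn/r}m^\mu)^p2^{kp}|R|\lesssim2^{mn}2^{kp}|R|.
\]
Sum over $j$, $R$ and $k$, using \eqref{eq:type} with $p$ in place of $r$. We obtain
\[
 \|\sigma_m\|_p^p\lesssim2^{mn}\sum_k2^{kp}|\{\sigma_0>2^k\}|\lesssim2^{mn}\|\sigma_0\|_p^p .
\]

{\it Lower bound, $p<q$.} We use Lenglart's stopping argument \cite{Le}. For $\lambda>0$, let $\cS$ be the set of $Q$ with $\Phi(\{P:P^{(m)}\supseteq Q^{(m)}\})\le\lambda$. Then $\sigma_m[\cS]\le\min\{\sigma_m,\lambda\}$, and $\sigma_0=\sigma_0[\cS]$ on $\{\sigma_m\le\lambda\}$. By Lemma \ref{lem:base},
\[
 |\{\sigma_0>2^{-mn/q}m^\mu\lambda\}|\lesssim|\{\sigma_m>\lambda\}|+\lambda^{-q}\int\min\{\sigma_m,\lambda\}^q .
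\]
Integration against $\lambda^{p-1}\ud\lambda$ gives the claim.

{\it Lower bound, $p>q$.} For $0\le j<m$ let $h_j(x)=\sup_{R\ni x}\Phi(\Delta_j(R))$. By \eqref{eq:type},
\[
 |R|^{-1}\|\sigma_0[\Delta_j(R)]\|_q^q=2^{-jn}\sum_{Q\in\Delta_j(R)}\tn{G_Q}^q\lesssim2^{-jn}\Phi(\Delta_j(R))^q .
\]
Together with Lemma \ref{lem:base} for the subfamily $\Delta_{\ge m}(R)$, this yields
\[
 c_q\lesssim\sum_{j<m}2^{-jn/q}h_j+2^{-mn/q}m^\mu(\mathcal M\sigma_m^q)^{1/q}.
\]
By \eqref{eq:type} with $p$ in place of $q$,
\[
 \|h_j\|_p^p\le2^{-(m-j)n}\int\sum_{R:\,x\in R^{(m-j)}}\Phi(\Delta_j(R))^p\ud x\lesssim2^{-(m-j)n}\|\sigma_m\|_p^p.
\]
Since $p>q$, it follows that $\|c_q\|_p\lesssim2^{-mn/p}\|\sigma_m\|_p$. Lemma \ref{lem:carleson} completes the proof.
\end{proof}

\section{Change of aperture in the tent spaces $T^{p,2}(H;X)$}\label{sect:tent}

Let $H$ be a Hilbert space and $\Gamma_\alpha(x)=\{(y,t)\in\R^{n+1}_+:|x-y|<\alpha t\}$. We consider measurable functions $F:\R^{n+1}_+\to H\otimes X_0$, where $X_0\subseteq X$ is a finite-dimensional subspace depending on $F$. Following \cite{HNP}, put
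\[
 \cA_\alpha F(x)=\|1_{\Gamma_\alpha(x)}F\|_\gamma,\qquad\|F\|_{T^{p,2}_\alpha}=\|\cA_\alpha F\|_p .
\]
The $\gamma$-norm is taken over $L^2(\frac{\ud y\ud t}{t^{n+1}};H)$, and is infinite if the function is not square integrable. We omit $\alpha$ when it equals $1$.

By monotone convergence, inequalities between these quantities need only be checked for bounded $F$ with compact support. By dilation in $t$, the best constants in a comparison of two apertures depend only on their ratio.

\begin{theorem}\label{thm:aperture}
Fix $n$, $H$ and $0<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ has the thinning property;
\item[\rm(b)] for some $\alpha>1$ we have $\|F\|_{T^{p,2}_\alpha}\lesssim\|F\|_{T^{p,2}}$ for all $F$.
\end{enumerate}
In this case, if $X$ has type $r$ and cotype $q<\infty$, then uniformly in $\alpha\ge1$,
\begin{equation}\label{eq:aperture}
 \Lambda_p^-(\alpha)\|F\|_{T^{p,2}}\lesssim\|F\|_{T^{p,2}_\alpha}\lesssim\Lambda_p^+(\alpha)\|F\|_{T^{p,2}} .
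\end{equation}
\end{theorem}

\begin{proof}
Assume (a), so that $X$ has finite cotype. We prove \eqref{eq:aperture} for bounded $F$ with compact support. There are finitely many dyadic systems such that every ball of radius $t$ lies in a cube of side at most $c_nt$ from one of them \cite{Mei}.

Let $m$ be minimal with $2^m>\sqrt n\,c_n\alpha$. For each $(y,t)$ choose, measurably, such a cube $R\supseteq B(y,\alpha t)$, and let $Q\in\Delta_m(R)$ contain $y$. Then $Q\subseteq B(y,t)$ and $B(y,\alpha t)\subseteq Q^{(m)}$. This partitions the support of $F$ into finitely many pieces, indexed by a system $i$ and a cube $Q$. The restrictions of $F$ to the pieces define independent Gaussians $G^i_Q$, for which
\[
 \cA_\alpha F\le\sum_i\sigma_m^i,\qquad\sigma_0^i\le\cA F .
\]
The upper bound now follows from Proposition \ref{prop:dyadic}.

For the lower bound we may assume that $\alpha$ is large. Assign to $(y,t)$ a cube $Q\supseteq B(y,t)$ of side at most $c_nt$, and let $m$ be maximal with $2^m\sqrt n\,c_n<\alpha$. Then $Q^{(m)}\subseteq B(y,\alpha t)$. Hence $\cA F\le\sum_i\sigma_0^i$ and $\sigma_m^i\le\cA_\alpha F$, and Proposition \ref{prop:dyadic} applies again.

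Now assume (b). By iteration and monotonicity it holds for $\alpha=2^{1/n}$. Let $B_i=B(y_i,t_i)$ be finitely many distinct balls, let $\xi_i\in X$, and let $\gamma_i$ be independent standard Gaussians. Take $F=\sum_iF_i\otimes\xi_i$, where the $F_i$ are $L^2$-normalised and supported in shrinking neighbourhoods of the points $(y_i,t_i)$. In the limit we get
\begin{equation}\label{eq:balls}
 \int\E\Big\|\sum_i\gamma_i1_{\alpha B_i}(x)\xi_i\Big\|^p\ud x\lesssim\int\E\Big\|\sum_i\gamma_i1_{B_i}(x)\xi_i\Big\|^p\ud x .
\end{equation}
By monotone convergence this extends to countable families with bounded overlap.

Define open sets $O_w$ for binary words $w$, starting from $O_\emptyset=(0,1)^n$. By Vitali's theorem, $O_w$ is a disjoint union of open balls $\alpha B\subseteq O_w$, up to a null set. Let $O_{w1}$ be the union of the balls $B$, and $O_{w0}$ the union of the shells $\alpha B\setminus\overline B$. Each has half the measure of $O_w$. Thus the letters $\delta_k(x)$ determined by $x\in O_\emptyset$ are independent and uniform. Given a finite predictable sequence $(v_k)$, attach the vector $v_k(w)$ to every ball $B$ chosen for a word $w$ of length $k-1$. Then \eqref{eq:balls} is the Gaussian form of \eqref{eq:thin}, and (a) follows from Lemma \ref{lem:thin}.
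\end{proof}

For $X=\C$ we have $r=q=2$, and \eqref{eq:aperture} is the theorem of \cite{Au}.

\begin{proposition}\label{prop:sharp}
For $X=X_{r,q}$ and every $0<p<\infty$, both bounds in \eqref{eq:aperture} have the optimal order as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
We may take $H=\C$. For $F=1_{B(0,1)\times[1,2]}\otimes\xi$, the ratio of the two norms is $\eqsim\alpha^{n/p}$.

For the remaining cases let $(u,v)$ be $(r,q)$ or $(q,r)$, so that $\ell^u(\ell^v(\ell^u))$ embeds into $X$. In this space, a Gaussian sum of multiples of distinct unit vectors is comparable to the norm of its coefficient sequence. By monotonicity it suffices to consider $\alpha=4n2^m$. Let $Z$ run through the unit dyadic cubes in $P=[0,2^m)^n$, and put
\[
 F=\sum_Z\sum_{k=1}^m\sum_{Q\in\Delta_k(Z)}1_{Q\times(2^{-k},2^{1-k}]}\otimes(e_Z\otimes e_k\otimes e_Q).
\]
All these boxes have the same $\frac{\ud y\ud t}{t^{n+1}}$-measure. Both $\cA F$ and $\cA_\alpha F$ vanish outside a fixed dilate of $P$.

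The cone $\Gamma(x)$ meets boundedly many boxes for each $k$, and they lie over boundedly many $Z$. If $x\in Z$, it contains a fixed fraction of a box over $Z$ for each $k$. Hence $\cA F\lesssim m^{1/v}$, with equivalence on $P$.

Let $d_Z=1+\operatorname{dist}(x,Z)$. The cone $\Gamma_\alpha(x)$ meets the $2^{kn}$ boxes of level $k$ over $Z$ only if $2^k\lesssim\alpha/d_Z$. It contains all of them if $2^k\le\alpha/(\sqrt n\,d_Z)$. Hence
\[
 \cA_\alpha F(x)^u\lesssim\sum_Z(\alpha/d_Z)^n\lesssim\alpha^nm,
\]
again with equivalences on $P$. The ratio of the two norms is therefore $\eqsim\alpha^{n/u}m^{1/u-1/v}$.
\end{proof}

\section{Off-diagonal estimates for bisectorial operators}\label{sect:od}

In this section and the next, $\|\cdot\|$ denotes the norm of $L^2=L^2(\R^n;H)$ or of an operator on it. We write $T\in OD_t(M)$, with constant $K$, if
\[
 \|1_ET1_{E'}\|\le K(1+d(E,E')/t)^{-M}
\]
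for all Borel sets $E,E'\subseteq\R^n$.

Let $S_\theta$ be the open bisector of angle $\theta$ around the real axis. Let $\Psi_a^\beta$ be the class of holomorphic functions on $S_\theta$ with $|\psi(z)|\lesssim\min\{|z|^a,|z|^{-\beta}\}$. The union and the intersection of these classes over $a,\beta>0$ are denoted by $\Psi$ and $\Psi_\infty^\infty$. A function is \emph{non-degenerate} if it does not vanish identically on either half of $S_\theta$.

From now on we work under \cite[Assumption 7.2]{HNP}, but without its lower bound on $M$.

\begin{assumption}\label{as:operator}
Let $0<\omega<\nu<\theta<\pi/2$ and $M>0$. The operator $A$ is densely defined and bisectorial of angle $\omega$ in $L^2$, and it has a bounded $H^\infty(S_\theta)$-calculus. Moreover $(I+\zeta A)^{-1}\in OD_{|\zeta|}(M)$, uniformly for non-zero $\zeta\notin S_\nu$.
\end{assumption}

\begin{lemma}\label{lem:decomp}
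Let $T\in OD_t(M)$ with constant $1$, and put $c=2\sqrt n$. Then $T=\sum_{k\ge0}T^{[k]}$, where $\|T^{[k]}\|\lesssim2^{-kM}$ and $1_ET^{[k]}1_{E'}=0$ for $d(E,E')>c2^kt$. Moreover, if $w>0$ is bounded and continuous, then
\begin{equation}\label{eq:weight}
 \|wTu-T(wu)\|\lesssim\sum_{k\ge0}2^{-kM}b_k\,\|wu\|,\qquad
 b_k:=\sup_{|y-y'|\le c2^kt}\Big|\frac{w(y)}{w(y')}-1\Big|.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_k$ be the sum of the blocks $1_QT1_{Q'}$ over all pairs of equal or touching cubes of the grid $2^kt(\Z^n+[0,1)^n)$. Put $T^{[0]}=P_0$ and $T^{[k]}=P_k-P_{k-1}$. For $k\ge1$, $T^{[k]}$ is the sum of the blocks over the non-touching cubes of side $2^{k-1}t$ whose parents are equal or touch. These blocks have norm $\lesssim2^{-kM}$, and every cube has at most $6^n$ partners. This gives the norm bound. For compactly supported $u$ and $v$ we have $\langle P_ku,v\rangle=\langle Tu,v\rangle$ for large $k$, so the series sums to $T$.

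For a block $T'=1_QT1_{Q'}$ of $T^{[k]}$, put $w_0=\inf_{Q'}w$. Then
\[
 wT'w^{-1}-T'=\Big(\frac w{w_0}-1\Big)T'\frac{w_0}w+T'\Big(\frac{w_0}w-1\Big)
\]
has norm at most $2b_k\|T'\|$. Summing the blocks as before gives \eqref{eq:weight}.
\end{proof}

\begin{proposition}\label{prop:improve}
If Assumption \ref{as:operator} holds with some $M>1$, there is $c_0>0$ such that
\[
 \|1_E(I+\zeta A)^{-1}1_{E'}\|\lesssim e^{-c_0d(E,E')/|\zeta|},\qquad0\neq\zeta\notin S_\nu .
\]
In particular the assumption holds with every $M$.
\end{proposition}

\begin{proof}
Let $w=e^\eta$, where $\eta$ is real, bounded and $L$-Lipschitz. Put $R_t=(I+itA)^{-1}$. In \eqref{eq:weight} we have $b_k\lesssim2^ktL$ when $2^ktL\le1$, and $b_k\le e^{2\|\eta\|_\infty}$ always. Since $M>1$,
\[
 \|wR_tu-R_t(wu)\|\le C\big(tL+e^{2\|\eta\|_\infty}(tL)^M\big)\|wu\|.
\]
For $u\in\dom(A)$, the identity $itAR_t=I-R_t$ gives
\[
 AR_t(wu)=wR_tAu+(it)^{-1}\big(wR_tu-R_t(wu)\big).
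\]
As $t\to0$, the right side stays bounded and $R_t\to I$ strongly. The graph of $A$ is weakly closed, so $wu\in\dom(A)$ and
\[
 \|A(wu)-wAu\|\le CL\|wu\| .
\]
The constant here does not depend on $\|\eta\|_\infty$.

We finish with Davies' perturbation argument \cite{Da}. If $u=(I+\zeta A)^{-1}g$, then $(I+\zeta A)(wu)=wg+\zeta(A(wu)-wAu)$. Hence $\|wu\|\le C'\|wg\|+C'L|\zeta|\|wu\|$. Take $g$ supported in $E'$, $L=(2C'|\zeta|)^{-1}$ and $\eta=L\min\{d(\cdot,E'),d(E,E')\}$.
\end{proof}

We record two standard consequences of the assumption (cf.\ \cite[Lemma 7.3]{HNP}). Put $\chi(z)=\min\{|z|^{M+1},|z|^{-1}\}$.

\begin{lemma}\label{lem:calculus}
Let $(h_s)_{s>0}$ be a measurable family of holomorphic functions on $S_\theta$ with $|h_s(z)|\le\chi(sz)$. Then $h_s(A)\in OD_s(M)$, and
\begin{equation}\label{eq:quadratic}
 \int_0^\infty\|h_s(A)u\|^2\frac{\ud s}s\lesssim\|u\|^2,\qquad
 \Big\|\int_0^\infty h_s(A)u_s\frac{\ud s}s\Big\|^2\lesssim\int_0^\infty\|u_s\|^2\frac{\ud s}s .
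\end{equation}
All constants are independent of $s$ and of the family.
\end{lemma}

\begin{proof}
Let $d=d(E,E')$. The Cauchy integral over $\partial S_\nu$ bounds $\|1_Eh_s(A)1_{E'}\|$ by a multiple of $\int_0^\infty\chi(sv)(1+dv)^{-M}\frac{\ud v}v$. Since $1+dv\ge\min\{1,sv\}(1+d/s)$, this is $\lesssim(1+d/s)^{-M}$.

Next write $h_s(z)=g_s(z)\cdot sz(1+s^2z^2)^{-1}$, with $g_s$ uniformly bounded on $S_\theta$. The operators $g_s(A)$ are uniformly bounded. So \eqref{eq:quadratic} follows from McIntosh's quadratic estimate $\int_0^\infty\|sA(I+s^2A^2)^{-1}u\|^2\frac{\ud s}s\lesssim\|u\|^2$, which holds for $A$ and for $A^*$ \cite{Mc}.
\end{proof}

Let $\rho\in\Psi_\infty^\infty$ be the positive multiple of $\exp(-[z]-1/[z])$ with $\int_0^\infty\rho(s)^2\frac{\ud s}s=1$. For non-degenerate $\psi\in\Psi$, let $\widetilde\psi(z)=c_\pm\rho(z)\overline{\psi(\bar z)}$ on the two halves of $S_\theta$, with $c_\pm$ chosen so that $\int_0^\infty(\psi\widetilde\psi)(\pm s)\frac{\ud s}s=1$. Then $\widetilde\psi\in\Psi_\infty^\infty$. Calder\'on's reproducing formula \cite[Lemma 6.4]{HNP} states that
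\begin{equation}\label{eq:calderon}
 f=\int_0^\infty\widetilde\psi(sA)\psi(sA)f\frac{\ud s}s=\int_0^\infty\rho(sA)^2f\frac{\ud s}s,\qquad f\in\ran,
\end{equation}
as improper integrals in $L^2$.

\section{The pointwise estimate}\label{sect:pointwise}

For $\lambda>n/2$ define
\[
 g_\lambda^*f(x)=\Big(\iint_{\R^{n+1}_+}\Big(1+\frac{|x-y|}s\Big)^{-2\lambda}|\rho(sA)f(y)|^2\frac{\ud y\ud s}{s^{n+1}}\Big)^{1/2}.
\]
By Fubini's theorem and \eqref{eq:quadratic}, $\|g_\lambda^*f\|_2\lesssim\|f\|$. In particular $g_\lambda^*f$ is finite almost everywhere.

\begin{theorem}\label{thm:pointwise}
Let $a>n/2$, $\beta>0$ and $\lambda=\beta+n/2$. Let Assumption \ref{as:operator} hold with $M>\min\{1,\lambda\}$, and let $\psi$ be holomorphic with
\begin{equation}\label{eq:exact}
 |\psi(z)|\eqsim\min\{|z|^a,|z|^{-\beta}\},\qquad z\in S_\theta.
\end{equation}
If $f\in\ran$ and $g_\lambda^*f(x)<\infty$, then $S_\psi f(x)\eqsim g_\lambda^*f(x)$, and
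\[
 S_\psi(\phi(A)f)(x)\lesssim\|\phi\|_\infty S_\psi f(x),\qquad\phi\in H^\infty(S_\theta).
\]
The constants do not depend on $f$, $x$ or $\phi$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:improve} we may assume that $M>\lambda$. Fix $x$ and put
\[
 w_s(y)=(1+|x-y|/s)^{-\lambda},\qquad F_s=\rho(sA)f,\qquad N(s)=s^{-n/2}\|w_sF_s\|.
\]
Thus $g_\lambda^*f(x)$ is the norm of $N$ in $L^2(\frac{\ud s}s)$. For the weight $w_s$ at the scale $s$ we have $b_k\lesssim2^{k\lambda}$ in \eqref{eq:weight}. Therefore
\begin{equation}\label{eq:ws}
 \|w_sTu\|\lesssim\|w_su\|\qquad\text{for }T\in OD_s(M)\text{ with constant }1.
\end{equation}
Let $S_\psi^\alpha$ be the square function with aperture $\alpha$. The theorem follows from the three estimates
\begin{align}
 g_\lambda^*(\phi(A)f)(x)&\lesssim\|\phi\|_\infty\,g_\lambda^*f(x),\label{eq:claim1}\\
 S_\psi^\alpha f(x)&\lesssim\alpha^\lambda g_\lambda^*f(x),\qquad\alpha\ge1,\label{eq:claim2}\\
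 g_\lambda^*f(x)&\lesssim S_\psi f(x).\label{eq:claim3}
\end{align}

{\it Proof of \eqref{eq:claim1}}: Let $\|\phi\|_\infty=1$ and $v=\max\{s,t\}$. The decay of $\rho$ gives
\[
 |\rho(tz)\phi(z)\rho(sz)|\lesssim\min\{s/t,t/s\}^{\lambda+1}\chi(vz).
\]
Also $w_t\le w_v\le(v/s)^\lambda w_s$. By Lemma \ref{lem:calculus} and \eqref{eq:ws} at the scale $v$,
\begin{equation}\label{eq:almostorth}
 t^{-n/2}\|w_t\rho(tA)\phi(A)\rho(sA)u\|\lesssim\min\{s/t,t/s\}\,s^{-n/2}\|w_su\|.
\end{equation}
Take $u=F_s$, integrate in $s$ using \eqref{eq:calderon}, and apply Young's inequality on $(\R_+,\frac{\ud s}s)$.

{\it Proof of \eqref{eq:claim2}}: Write $\psi(tz)\rho(sz)=\min\{(t/s)^a,(s/t)^\beta\}h_{t,s}(z)$. The upper bound in \eqref{eq:exact} gives $|h_{t,s}(z)|\lesssim\chi(sz)$. With $B=B(x,\alpha t)$, formula \eqref{eq:calderon} splits $\psi(tA)f$ into
\begin{align*}
 I_t&=\int_t^\infty(t/s)^ah_{t,s}(A)F_s\frac{\ud s}s,\\
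 II_t&=\int_0^t(s/t)^\beta h_{t,s}(A)(1_{\R^n\setminus2B}F_s)\frac{\ud s}s,\\
 III_t&=\int_0^t(s/t)^\beta h_{t,s}(A)(1_{2B}F_s)\frac{\ud s}s.
\end{align*}
For $s\ge t$ we have $1_B\lesssim\alpha^\lambda w_s$. By \eqref{eq:ws},
\[
 t^{-n/2}\|1_BI_t\|\lesssim\alpha^\lambda\int_t^\infty(t/s)^{a-n/2}N(s)\frac{\ud s}s .
\]
For $s\le t$ and $k\ge1$, the off-diagonal estimate gives
\[
 \|1_Bh_{t,s}(A)(1_{2^{k+1}B\setminus2^kB}F_s)\|\lesssim\Big(\frac s{2^k\alpha t}\Big)^{M-\lambda}\|w_sF_s\| .
\]
Summing over $k$, we get $t^{-n/2}\|1_BII_t\|\lesssim\int_0^t(s/t)^\lambda N(s)\frac{\ud s}s$. Young's inequality now handles the first two terms.

The third term is borderline and needs orthogonality in $s$. By the second estimate in \eqref{eq:quadratic},
\begin{align*}
 \int_0^\infty\|III_t\|^2\frac{\ud t}{t^{n+1}}
 &\lesssim\int_0^\infty\int_0^t(s/t)^{2\beta}\|1_{B(x,2\alpha t)}F_s\|^2\frac{\ud s}s\frac{\ud t}{t^{n+1}}\\
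 &=\frac1{2\lambda}\iint\max\Big\{1,\frac{|x-y|}{2\alpha s}\Big\}^{-2\lambda}|F_s(y)|^2\frac{\ud y\ud s}{s^{n+1}}
 \lesssim\alpha^{2\lambda}g_\lambda^*f(x)^2 .
\end{align*}

{\it Proof of \eqref{eq:claim3}}: For $s\le t$ put $k_{t,s}(z)=(s/t)^\beta\rho(sz)/\psi(tz)$. The lower bound in \eqref{eq:exact} gives
\[
 |k_{t,s}(z)|\lesssim|\rho(sz)|\,(|sz|^{-a}+|sz|^\beta)\lesssim\chi(sz).
\]
With $U_t=\psi(tA)f$ we have $(s/t)^\beta F_s=k_{t,s}(A)U_t$.

Let $0<\delta\le\frac12$. Split $U_t$ over the ball $B(x,t)$ and the dyadic annuli around it. Use the first estimate in \eqref{eq:quadratic} for the ball, and the off-diagonal estimate at the scale $s$ for the annuli. This gives
\begin{multline*}
 \Big(\int_0^{\delta t}(s/t)^{2\beta}\|1_{B(x,t/2)}F_s\|^2\frac{\ud s}s\Big)^{1/2}\\
 \lesssim\|1_{B(x,t)}U_t\|+\delta^M\sum_{j\ge1}2^{-jM}\|1_{B(x,2^jt)}U_t\|,
\end{multline*}
with a constant independent of $\delta$. Take norms in $L^2(\frac{\ud t}{t^{n+1}})$. The square of the left side becomes
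\[
 \frac1{2\lambda}\iint\max\Big\{\frac1\delta,\frac{2|x-y|}s\Big\}^{-2\lambda}|F_s(y)|^2\frac{\ud y\ud s}{s^{n+1}}
 \ge\frac{\delta^{2\lambda}}{2\lambda}g_\lambda^*f(x)^2 .
\]
On the right we apply \eqref{eq:claim2} with $\alpha=2^j$, and sum using $M>\lambda$. Hence
\[
 g_\lambda^*f(x)\le C\delta^{-\lambda}S_\psi f(x)+C\delta^{M-\lambda}g_\lambda^*f(x).
\]
Since $g_\lambda^*f(x)$ is finite, the last term can be absorbed for small $\delta$.
\end{proof}

\section{Functional calculus on Hardy spaces}\label{sect:hardy}

For non-degenerate $\psi\in\Psi$ and $f\in\ran\otimes X$, put $Q_\psi f(y,t)=(\psi(tA)\otimes I_X)f(y)$. As in \cite[Definition 7.8]{HNP}, the space $H^p_{A,\psi}(H;X)$ is the completion of the set of those $f$ for which
\[
 \|f\|_{H^p_{A,\psi}}:=\|Q_\psi f\|_{T^{p,2}}
\]
is finite. By \eqref{eq:calderon} this is a norm, or a quasi-norm if $p<1$. We say that $A$ has an $H^\infty(S_\theta)$-calculus on this space if $\|\phi(A)f\|_{H^p_{A,\psi}}\lesssim\|\phi\|_\infty\|f\|_{H^p_{A,\psi}}$ for all such $f$ and all $\phi\in H^\infty(S_\theta)$.

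\begin{theorem}\label{thm:hardy}
Let Assumption \ref{as:operator} hold, and let $0<p<\infty$.
\begin{enumerate}
\item[\rm(i)] Let $X$ be any Banach space. Let $\psi$ satisfy \eqref{eq:exact} with $a>n/2$ and $\beta>0$, and let $M>\min\{1,\beta+n/2\}$. Then $A$ has an $H^\infty(S_\theta)$-calculus on $H^p_{A,\psi}(H;X)$.
\item[\rm(ii)] Let $X$ have the thinning property, type $r$ and cotype $q<\infty$. Put $\tau=\min\{p,r\}$ and $\kappa=\max\{p,q\}$, and assume \eqref{eq:thresholds}. Then for every non-degenerate $\psi\in\Psi_a^\beta$ we have $H^p_{A,\psi}(H;X)=H^p_{A,\rho}(H;X)$ with equivalent norms, and $A$ has an $H^\infty(S_\theta)$-calculus on this space.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $f=\sum_if_i\otimes\xi_i$. For almost every $x$, all the numbers $g_\lambda^*f_i(x)$ are finite. At such a point Theorem \ref{thm:pointwise} applies to $\langle f,\xi^*\rangle$ for every $\xi^*\in X^*$. By covariance domination,
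\[
 \cA(Q_\psi\phi(A)f)(x)\lesssim\|\phi\|_\infty\,\cA(Q_\psi f)(x).
\]
It remains to take $L^p$-norms.

(ii) By Proposition \ref{prop:improve} we may assume that $M>n(1/\tau-1/\kappa)$. For every $\e>0$, Theorem \ref{thm:aperture} gives
\begin{equation}\label{eq:eps}
 b^{n/\kappa-\e}\|F\|_{T^{p,2}_\alpha}\lesssim\|F\|_{T^{p,2}_{b\alpha}}\lesssim b^{n/\tau+\e}\|F\|_{T^{p,2}_\alpha},\qquad\alpha>0,\ b\ge1 .
\end{equation}
Both assertions will follow once we show that
\begin{equation}\label{eq:goal}
 \|Q_\psi\phi(A)f\|_{T^{p,2}}\lesssim\|Q_{\psi_0}f\|_{T^{p,2}}
\end{equation}
for all $\psi\in\Psi_a^\beta$, all non-degenerate $\psi_0\in\Psi$ and $\|\phi\|_\infty\le1$.

Let $F=Q_{\psi_0}f$. By \eqref{eq:calderon} and Lemma \ref{lem:calculus},
\[
 \psi(tA)\phi(A)f=\int_0^\infty\psi(tA)\phi(A)\widetilde\psi_0(sA)F_s\frac{\ud s}s
 =\int_0^\infty\min\Big\{\Big(\frac ts\Big)^a,\Big(\frac st\Big)^\beta\Big\}K_{t,s}F_s\frac{\ud s}s,
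\]
where $K_{t,s}\in OD_s(M)$ uniformly in $s$ and $t$. The scale here is $s$ even when $s<t$. Decompose $K_{t,s}$ at this scale by Lemma \ref{lem:decomp}; the construction is strongly measurable in $(t,s)$. For $j\in\Z$ and $k\ge0$ put
\[
 U^{j,k}_t=\int_{2^{-j}t}^{2^{1-j}t}\min\Big\{\Big(\frac ts\Big)^a,\Big(\frac st\Big)^\beta\Big\}K_{t,s}^{[k]}F_s\frac{\ud s}s,
 \qquad c_j=\min\{2^{ja},2^{-j\beta}\}.
\]
For each $t$, the series $\sum_{j,k}U_t^{j,k}$ converges absolutely in $L^2$ to $\psi(tA)\phi(A)f$.

In the range of integration we have $2^{k-j}t\le2^ks$. So for scalar $f$, with $c'=2+2\sqrt n$,
\[
 \|1_{B(x,2^{k-j}t)}U_t^{j,k}\|_{L^2}^2\lesssim c_j^22^{-2kM}\int_{2^{-j}t}^{2^{1-j}t}\|1_{B(x,c'2^ks)}F_s\|_{L^2}^2\frac{\ud s}s .
\]
Integrate against $\frac{\ud t}{t^{n+1}}$ and use covariance domination. For $X$-valued $f$ this gives
\[
 \cA_{2^{k-j}}U^{j,k}\lesssim c_j2^{-jn/2}2^{-kM}\cA_{c'2^k}F .
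\]
Now apply \eqref{eq:eps} three times. For $U^{j,k}$ we pass from aperture $1$ to $2^k$, which \emph{gains} a factor $2^{-k(n/\kappa-\e)}$, and then from $2^k$ to $2^{k-j}$. For $F$ we pass from $c'2^k$ to $1$. The result is
\[
 \|U^{j,k}\|_{T^{p,2}}\lesssim2^{-k(M-n/\tau+n/\kappa-2\e)}\|F\|_{T^{p,2}}\times
 \begin{cases}2^{-j(\beta+n/2-n/\tau-\e)},&j\ge0,\\2^{-|j|(a-n/2+n/\kappa-\e)},&j<0.\end{cases}
\]
For small $\e$ these bounds decay geometrically in $k$ and $|j|$. All the functions take values in $H\otimes X_0$ for one finite-dimensional $X_0$, and on such functions $\|\cdot\|_{T^{p,2}}^{\min\{1,p\}}$ is countably subadditive. Summation gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
The constant in (i) depends neither on $X$ nor on $p$. The norm of $L^p$ may be replaced there by any monotone function norm, for instance that of $L^\infty$ or of $L^p(w)$ for an arbitrary weight $w$.

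The space in (i) is large as soon as $(\beta+n/2)p>n$. Indeed, if $u\in L^2$ has compact support, then \eqref{eq:almostorth} and \eqref{eq:claim2} give $S_\psi(\rho(sA)u)(x)=O((1+|x|)^{-\beta-n/2})$. By \eqref{eq:calderon}, the functions $\rho(sA)u$ span a dense subspace of $\ran$.
\end{remark}

\begin{remark}
Part (ii) contains \cite[Theorem 7.10]{HNP}. UMD spaces have the thinning property, and each of the conditions (a), (c), (d) of \cite[Proposition 7.5]{HNP} implies \eqref{eq:thresholds}. For $n\ge2$ the standing assumption of \cite{HNP} forces $M>1$, so part (i) applies under it for every $\beta>0$.

We do not extend the identification of the Hardy space of the Laplacian with $L^p(X)$ in \cite[Theorem 8.2]{HNP}. By (i) it would give the Laplacian an $H^\infty$-calculus on $L^p(X)$, and this characterises UMD spaces, as is recalled in \cite{HNP}.
\end{remark}

\section{Examples and optimality}\label{sect:examples}

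We begin with differential operators. Let $B$ be a bounded, measurable, strictly accretive $(n\times n)$-matrix function, and put $L=-\operatorname{div}B\nabla$. By \cite{AKM}, the operator
\[
 D_B=\begin{pmatrix}0&-\operatorname{div}B\\ \nabla&0\end{pmatrix}
\]
satisfies Assumption \ref{as:operator} for every $M$. The Kato estimate of \cite[Theorem 8.1]{HNP} has the following pointwise form.

\begin{corollary}
Let $\psi=\psi_{a,\beta}$ with $a>n/2$ and $\beta>0$. For $u\in W^{1,2}(\R^n)$ and almost every $x$,
\[
 \iint_{\Gamma(x)}|\sqrt L\,\psi(t\sqrt L)u(y)|^2\frac{\ud y\ud t}{t^{n+1}}
 \eqsim\iint_{\Gamma(x)}|\nabla\psi(t\sqrt L)u(y)|^2\frac{\ud y\ud t}{t^{n+1}} .
\]
The same holds with $\gamma$-norms for $u\in W^{1,2}(\R^n)\otimes X$, for any Banach space $X$.
\end{corollary}

\begin{proof}
For $\phi(z)=z/[z]$, the operator $\phi(D_B)$ interchanges $(\sqrt Lu,0)$ and $(0,\nabla u)=D_B(u,0)$. Since $\psi$ is even, $\psi(tD_B)(v,0)=(\psi(t\sqrt L)v,0)$. Apply Theorem \ref{thm:pointwise} in both directions, and then covariance domination.
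\end{proof}

Next we show that the thinning property and the conditions on $a$ and $\beta$ are needed in Theorem \ref{thm:hardy}(ii). Let $H=L^2(\R_+,\frac{\ud s}s)$, so that elements of $L^2(\R^n;H)$ are functions on $\R^{n+1}_+$. Define $A_0f(y,s)=s^{-1}f(y,s)$. This operator is positive, self-adjoint and injective. It commutes with cut-offs in $y$, so it satisfies Assumption \ref{as:operator} for every $M$.

\begin{proposition}\label{prop:necessity}
Let $0<p<\infty$.
\begin{enumerate}
\item[\rm(i)] Let $a>n/2$ and $\beta'>\beta>\max\{0,n/p-n/2\}$. If $\psi_{a,\beta}$ and $\psi_{a,\beta'}$ define equivalent $X$-valued Hardy norms for $A_0$, then $X$ has the thinning property.
\item[\rm(ii)] Let $X=X_{r,q}$. If $\psi_{a,\beta}$ and $\rho$ define equivalent Hardy norms for $A_0$, then $a\ge n(1/2-1/\kappa)$ and $\beta\ge n(1/\tau-1/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be bounded with compact support in $\R^{n+1}_+$, and write $\|f\|_\psi$ for its Hardy norm. By Fubini's theorem and covariance domination,
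\[
 \cA(Q_\psi f)(x)=\Big\|(y,s)\mapsto W_\psi\Big(\frac{|x-y|}s\Big)f(y,s)\Big\|_\gamma,\qquad
 W_\psi(d)^2=\int_d^\infty|\psi(t)|^2\frac{\ud t}{t^{n+1}},
\]
where the $\gamma$-norm is taken over $L^2(\frac{\ud y\ud s}{s^{n+1}})$. Put $\psi=\psi_{a,\beta}$.

(i) Put $\psi'=\psi_{a,\beta'}$. We have $W_\psi(d)\eqsim(1+d)^{-\beta-n/2}$, so $\|f\|_\psi<\infty$. Also $W_{\psi'}\lesssim1_{[0,\alpha)}+\alpha^{\beta-\beta'}W_\psi$, uniformly in $\alpha\ge1$. Hence
\[
 \|f\|_\psi\lesssim\|f\|_{\psi'}\lesssim\|f\|_{T^{p,2}_\alpha}+\alpha^{\beta-\beta'}\|f\|_\psi .
\]
Fix $\alpha$ large enough to absorb the last term. Then $\|f\|_{T^{p,2}_{2\alpha}}\lesssim\|f\|_\psi\lesssim\|f\|_{T^{p,2}_\alpha}$, and Theorem \ref{thm:aperture} applies.

(ii) The function $W_\rho$ is bounded and decays exponentially, so $\|f\|_\rho\lesssim\|f\|_{T^{p,2}}$ by \eqref{eq:aperture}. For $d<\alpha$, bound $W_\psi(d)$ from below by integrating over $(\alpha,2\alpha)$ only. This gives
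\[
 \alpha^{-n/2}\min\{\alpha^a,\alpha^{-\beta}\}\|f\|_{T^{p,2}_\alpha}\lesssim\|f\|_\psi\lesssim\|f\|_{T^{p,2}},\qquad\alpha>0.
\]
By Proposition \ref{prop:sharp}, the supremum of $\|f\|_{T^{p,2}_\alpha}/\|f\|_{T^{p,2}}$ is $\gtrsim\alpha^{n/\tau}$ for $\alpha\ge1$, and $\gtrsim\alpha^{n/\kappa}$ for $\alpha\le1$. Let $\alpha\to\infty$ and $\alpha\to0$.
\end{proof}

Finally we turn to the threshold for $M$.

\begin{proposition}
Let $X=X_{r,q}$, $0<M\le1$ and $M<n(1/\tau-1/\kappa)$. For any angles $0<\omega<\nu<\theta<\pi/2$, there are $H$ and $A$ satisfying Assumption \ref{as:operator} such that $A$ has no $H^\infty(S_\theta)$-calculus on $H^p_{A,\rho}(H;X)$.
\end{proposition}

\begin{proof}
For a Hilbert space $H_0$ and $g\in L^2(\R^n;H_0)\otimes X$, let $\|g\|_*$ be the $L^p$-norm of $x\mapsto\|1_{B(x,1)}g\|_\gamma$. For every $c>0$,
\begin{equation}\label{eq:slice}
 \|e^{-c(t+1/t)}g(y)\|_{T^{p,2}}\lesssim\|g\|_*\lesssim\|1_{[1,2]}(t)g(y)\|_{T^{p,2}} .
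\end{equation}
Both estimates follow from covariance domination. For the first, note that $\int_d^\infty e^{-2c(t+1/t)}t^{-n-1}\ud t\lesssim e^{-cd}$, and cover $\R^n$ by unit balls centred at the points of a lattice translated by $x$.

{\it Step 1: an operator $V$ of long range.} Let $K\ge1$ be an integer and $\alpha=K^{1/n}$. Choose $4$-separated points $y_1,\dots,y_K$ in a ball of radius $\lesssim\alpha$. Let $H_0$ have the orthonormal basis $(h_{ij})_{i,j=1}^K$. For a map $u:\{1,\dots,K\}^2\to\{1,\dots,K\}$ put
\[
 g_u=\sum_{i,j}1_{B(y_{u(i,j)},1)}h_{ij}\otimes(e_i\otimes e_j),\qquad e_i\otimes e_j\in\ell^r(\ell^q)\subseteq X.
\]
The three choices $u(i,j)=1$, $i$, $j$ give $\|g_u\|_*\eqsim K^{1/p+1/r+1/q-1/s}$ with $s=p$, $r$, $q$ respectively. Let $g$ and $g'$ be the functions with $s=\tau$ and $s=\kappa$. Then $g'=V_0g$ for a unitary $V_0$ which translates each coordinate by a distance $\lesssim\alpha$. The contraction $V=\alpha^{-M}V_0$ satisfies $\|1_EV1_{E'}\|\lesssim d(E,E')^{-M}$, and
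\begin{equation}\label{eq:ratio}
 \|Vg\|_*/\|g\|_*\eqsim\alpha^{n(1/\tau-1/\kappa)-M}\longrightarrow\infty\qquad(K\to\infty).
\end{equation}

{\it Step 2: the operator $A$.} Fix $0<\e<\sin\omega$. For $J\ge2$ define, on $L^2(\R^n;H_0^{J+1})$,
\[
 N(f_0,\dots,f_J)=(0,f_0,\dots,f_{J-2},Vf_{J-1}),\qquad A_{J,K}=I+\e N .
\]
Let $\langle h\rangle_j$ be the $j$th Taylor coefficient of $h$ at $1$. Then $h(A_{J,K})=\sum_j\e^j\langle h\rangle_jN^j$. Since $\|N\|\le1$, Cauchy's estimates give an $H^\infty(S_\theta)$-calculus, uniformly in $J$ and $K$.

For $\zeta\notin S_\omega$ we have $|1+\zeta|\ge\sin\omega\cdot\max\{1,|\zeta|\}$. Hence
\[
 (I+\zeta A_{J,K})^{-1}=\sum_{j\ge0}(-\e\zeta)^j(1+\zeta)^{-j-1}N^j
\]
is uniformly bounded. The moduli of the coefficients with $j\ge1$ have sum $\lesssim\min\{1,|\zeta|\}\le|\zeta|^M$; here we use $M\le1$. Each $N^j$ has at most one non-local entry, namely $V$. So $\|1_E(I+\zeta A_{J,K})^{-1}1_{E'}\|\lesssim(|\zeta|/d(E,E'))^M$. The direct sum $A$ of all the $A_{J,K}$ therefore satisfies Assumption \ref{as:operator}.

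{\it Step 3: an unbounded resolvent.} Choose $z_0\notin\overline{S_\theta}$ and $R$ with $|z_0-1|<R<1$. Let $\phi(z)=(z_0-z)^{-1}$, which belongs to $H^\infty(S_\theta)$. The function $\rho$ extends holomorphically, without zeros, to the right half-plane, and $|\rho(tz)|\lesssim e^{-c(t+1/t)}$ for $|z-1|\le R$. Cauchy's estimates and the residue theorem give
\begin{align*}
 |\langle\rho(t\,\cdot)\rangle_j|&\lesssim R^{-j}e^{-c(t+1/t)},&&t>0,\\
 \langle\phi\,\rho(t\,\cdot)\rangle_J&=(z_0-1)^{-J-1}\rho(tz_0)+O(R^{-J}),&&1\le t\le2.
\end{align*}
Take $f=(g,0,\dots,0)$ in the summand $(J,K)$. The components of $h(A)f$ are $\e^j\langle h\rangle_jg$ for $j<J$, and $\e^J\langle h\rangle_JVg$. By \eqref{eq:slice}, for all large $J$,
\[
 \|f\|_{H^p_{A,\rho}}\lesssim C_J\|g\|_*+\Big(\frac\e R\Big)^J\|Vg\|_*,\qquad
 \|\phi(A)f\|_{H^p_{A,\rho}}\gtrsim\Big(\frac\e{|z_0-1|}\Big)^J\|Vg\|_* .
\]
Here $C_J$ is independent of $K$, and the implicit constants are independent of $J$ and $K$. Let $K\to\infty$ and use \eqref{eq:ratio}. The norm of $\phi(A)$ on $H^p_{A,\rho}(H;X)$ is then $\gtrsim(R/|z_0-1|)^J$ for all large $J$, so it is infinite.
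\end{proof}

\end{document}
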